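\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\E{\mathbb{E}}\def\PP{\mathbb{P}}\def\R{\mathbb{R}}\def\cN{\mathcal{N}}
\def\bu{\mathbf{u}}\def\bv{\mathbf{v}}\def\bw{\mathbf{w}}\def\bx{\mathbf{x}}
\def\by{\mathbf{y}}\def\bz{\mathbf{z}}\def\bff{\mathbf{f}}\def\bg{\mathbf{g}}
\def\bh{\mathbf{h}}\def\br{\mathbf{r}}\def\bd{\mathbf{d}}\def\one{\mathbf{1}}
\def\A{\mathbf{A}}\def\B{\mathbf{B}}\def\D{\mathbf{D}}\def\I{\mathbf{I}}
\def\J{\mathbf{J}}\def\K{\mathbf{K}}\def\M{\mathbf{M}}\def\Q{\mathbf{Q}}
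\def\W{\mathbf{W}}\def\X{\mathbf{X}}\def\Y{\mathbf{Y}}\def\Z{\mathbf{Z}}
\def\bH{\mathbf{H}}\def\bN{\mathbf{N}}\def\bO{\mathbf{O}}\def\bP{\mathbf{P}}
\def\bPhi{\mathbf{\Phi}}\def\bPsi{\mathbf{\Psi}}\def\bSig{\mathbf{\Sigma}}
\def\bDel{\mathbf{\Delta}}\def\bPi{\mathbf{\Pi}}\def\bXi{\mathbf{\Xi}}
\def\bxi{\boldsymbol{\xi}}\def\eps{\varepsilon}\def\op{\mathrm{op}}
\def\Tr{\operatorname{Tr}}\def\diag{\operatorname{diag}}
\def\Var{\operatorname{Var}}\def\Cov{\operatorname{Cov}}
\def\val{\operatorname{val}}
\def\toWtwo{\overset{W_2}{\to}}\def\toWp{\overset{W_p}{\to}}

\title[Sharp universality of Approximate Message Passing]{Necessary and
sufficient conditions for the universality of Approximate Message Passing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wang, Zhong, and Fan gave sufficient conditions for the state evolution of
Approximate Message Passing (AMP) over two classes of symmetric random matrices:
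those with independent entries, and those invariant under signed permutations.
We determine exactly when it holds in each class. The criterion is the same for
both: for every $k$, the fourth powers of the entries of $\W^k-m_k\I$ must sum
to $o(n)$, where $m_k$ is the $k$th moment of the limit spectral law. No rate of
delocalization and no bound on the operator norm are needed.

For independent entries, Lindeberg's condition is necessary and sufficient when
the non-linearities are bounded and the convergence is weak. For general
Lipschitz non-linearities and Wasserstein-2 convergence, the row norms must in
addition have bounded empirical moments. This covers random graphs whose average
degree diverges at any speed, and shows that the exact requirement on i.i.d.\
entries is finiteness of all moments of order less than four. For centered
non-linearities and matrices of bounded norm, the same criterion applies without
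random signs, and in particular to deterministic matrices.
\end{abstract}

\maketitle

\section{Introduction}

An Approximate Message Passing (AMP) algorithm alternates multiplication by a
matrix $\W$ with entrywise non-linearities, and subtracts correction terms that
make its iterates asymptotically Gaussian \cite{DMM09}. The description of this
Gaussian limit is called the \emph{state evolution}. It was proved for Gaussian
matrices in \cite{Bol14,BM11,JM13}, and for orthogonally invariant matrices in
\cite{Fan22}, following \cite{OCW16}. Those proofs rely on exact invariance, and
it is natural to ask which other matrices have the same state evolution.

For independent entries, universality was shown under sub-Gaussian tails in
\cite{BLM15,CL21,Han25}, with extensions to sparse variance profiles in
\cite{Hac24} and to non-separable maps in \cite{LWF25}. Wang, Zhong, and Fan
\cite[Theorem 2.4]{WZF24} allowed entries that satisfy
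$n\max_{i,j}\E|W_{ij}|^l \to 0$ for all $l \geq 3$, provided that $\|\W\|_\op$
stays bounded. For random graphs this proviso requires an average degree of
order at least $\log n$, and they suggested that it might be an artifact of the
proof \cite[Example 2.24, footnote]{WZF24}. Recently, Dwivedi and Kim
\cite{DK26} treated rectangular matrices whose rescaled entries have uniformly
integrable fourth powers. That is again a regime of bounded operator norm.

For structured matrices conjugated by random signs, universality was shown in
\cite{DLS23,DSL24} and \cite[Theorem 2.8]{WZF24}. These results assume a bounded
norm and off-diagonal entries of size at most $n^{-1/2+\eps}$, which is close to
the smallest size possible. Gorini, Jones, Kunisky, and Pesenti \cite{GJKP26}
removed the random signs for polynomial non-linearities, after projecting out the
all-ones vector, under delocalization at the scale $n^{-1/2+o(1)}$. They also
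bound the 2-edge-connected diagrams, the only ones that can survive random signs,
under entrywise hypotheses. This is the closest precedent we know for weakening
the delocalization assumption. All of these works give sufficient conditions.

\subsection{Contributions}

Let $m_k$ be the moments of the limit spectral law. Our results concern the
condition
\begin{equation}\label{eq:D}
\frac1n\sum_{i,j=1}^n \big((\W^k)_{ij}-m_k\,1\{i=j\}\big)^4 \to 0
\qquad\text{for every } k \geq 1.
\end{equation}
\begin{enumerate}
\item Condition \eqref{eq:D} is necessary for the state evolution, whatever the
law of $\W$ (Theorem \ref{thm:nec}).
\item It is sufficient for matrices with independent entries, where it is
equivalent to Lindeberg's condition together with a moment bound on the row
norms (Theorem \ref{thm:ind}). In particular, the norm assumption of
\cite[Theorem 2.4]{WZF24} can be deleted. For bounded non-linearities the exact
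condition is Lindeberg's alone, familiar from the semicircle law \cite{Pas73}.
\item It is sufficient for matrices invariant under signed permutations, with no
other hypothesis on the matrix (Theorem \ref{thm:sign}).
\item It is sufficient without random signs, if the norm is bounded and the
non-linearities are centered (Theorem \ref{thm:perm}). For matrices of bounded
norm with independent eigenvalues, \eqref{eq:D} says precisely that the mean
inverse participation ratio of the eigenvectors vanishes (Example \ref{ex:ipr}).
\end{enumerate}

Several ingredients come from earlier work. The tensor network expansion and the
inductive polynomial approximation in Section \ref{sec:ind} are those of
\cite{WZF24}, which builds on \cite{BLM15}. Regularizing a matrix by iterated
Grothendieck--Pietsch factorization is an idea of \cite{LLV17}, and leave-one-out
bounds on AMP iterates appear in \cite{BHX25,Han25}. The reduction of AMP to
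divergence-free iterations is from \cite{DSL24,LM24}, and the Gaussian
approximation we use is that of \cite{Cha09,NP09}. Lemma \ref{lem:word} is
related to asymptotic liberation \cite{AF14} and to the freeness of Jacobians
proved for Gaussian matrices in \cite{Yan20}. We believe that this lemma, and the
multiscale arguments that remove the norm assumption, are new.

\subsection{Notation}

For $\bx \in \R^n$ with entries $x[i]$, we write $\langle\bx\rangle$ for the
average entry, $|\bx|$ for the Euclidean norm, and
$\|\bx\|_p=(n^{-1}\sum_i |x[i]|^p)^{1/p}$ for the \emph{normalized} $\ell_p$
norm. We set $\langle\bx,\by\rangle=\bx^\top\by/n$. For an array with $n$ rows,
functions act row by row, $\|\cdot\|_p$ is applied to the lengths of the rows,
and $\toWp$ denotes Wasserstein-$p$ convergence of the empirical law of the rows.
For $\X \in \R^{n\times n}$, let
$\|\X\|_{(p)}=(n^{-1}\sum_{i,j}|X_{ij}|^p)^{1/p}$. The entrywise product is
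$\odot$. For $A \subseteq [n]$, the matrix $\I_A$ is the coordinate projection
onto $A$, and $\W^A=\I_{A^c}\W\I_{A^c}$.

The function $\eta(m)=m\log(en/m)$ increases on $(0,n]$. For integers
$1 \leq m \leq n$ it satisfies $\eta(m) \geq \max(m,\log n)$ and
$\binom nm \leq e^{\eta(m)}$. A number is \emph{dyadic} if it is one of
$2,4,8,\ldots$ All random objects are sequences indexed by $n$ on one probability
space, and independence of two objects means independence of the two sequences.

\section{Main results}

\subsection{Universality of AMP algorithms for symmetric matrices}

Let $\W \in \R^{n\times n}$ be symmetric and let $\bff \in \R^{n\times k}$ be an
array of side information. For $t=1,\ldots,T$, with $T$ and $k$ fixed, the
algorithm computes
\begin{equation}\label{eq:AMP}
\bu_t=u_t(\bz_1,\ldots,\bz_{t-1},\bff),\qquad
\bz_t=\W\bu_t-\sum_{s=1}^t b_{ts}\bu_s.
\end{equation}
The initialization $\bu_1$ is thus a function of $\bff$.

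Fix a compactly supported law $\mu$ on $\R$, not a point mass, with moments $m_j$
and free cumulants $\kappa_j$. Let $F$ have the limit law of the rows of $\bff$.
The prescriptions of \cite{Fan22} are as follows. Given $\bSig_{t-1}$, let
$Z_{1:t-1} \sim \cN(0,\bSig_{t-1})$ be independent of $F$, and let
$U_r=u_r(Z_{1:r-1},F)$ for $r \leq t$. Let $\bDel_t=(\E[U_rU_s])_{r,s \leq t}$,
and let $\bPhi_t$ be the strictly lower triangular $t\times t$ matrix with
entries $\Phi_{rs}=\E[\partial_s u_r(Z_{1:r-1},F)]$. Then
\begin{equation}\label{eq:presc}
\B_t=(b_{rs})_{r,s \leq t}=\sum_{j \geq 0}\kappa_{j+1}\bPhi_t^j,\qquad
\bSig_t=\sum_{i,j \geq 0}\kappa_{i+j+2}\,\bPhi_t^i\bDel_t(\bPhi_t^\top)^j.
\end{equation}
For the semicircle law $\mu_{\mathrm{sc}}$ on $[-2,2]$, these are the usual GOE
formulas $\B_t=\bPhi_t$ and $\bSig_t=\bDel_t$. Every algorithm in our statements
is required to satisfy the following.

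\begin{assumption}\label{assump}
\begin{enumerate}[(a)]
\item $\bff$ is independent of $\W$, and $\bff \toWp F$ almost surely for some
$p>2$.
\item Each $u_t$ is continuous, and for a constant $L$ we have
$|u_t(z,f)-u_t(z',f)| \leq L|z-z'|$ and $|u_t(0,f)| \leq L(1+|f|)$.
\item The coefficients $b_{ts}$ are given by \eqref{eq:presc}, and $\bSig_T$ is
non-singular.
\end{enumerate}
\end{assumption}

\begin{definition}
The \emph{state evolution holds} if almost surely
$(\bz_{1:T},\bff) \toWtwo (Z_{1:T},F)$, where $Z_{1:T} \sim \cN(0,\bSig_T)$ is
independent of $F$. It \emph{holds weakly} if the same is true with weak
convergence. The algorithm is \emph{centered} if $\E[U_t]=0$ for all $t$. The
side information is \emph{i.i.d.} if its rows are the first $n$ terms of an
i.i.d.\ sequence.

The matrix $\W$ is \emph{$\mu$-universal} if the state evolution holds for every
algorithm with i.i.d.\ side information. It is \emph{$\mu$-delocalized} if
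\eqref{eq:D} holds almost surely, that is, $\|\W^k-m_k\I\|_{(4)} \to 0$ for every
$k \geq 1$.
\end{definition}

\begin{theorem}\label{thm:nec}
Let $\W$ be any symmetric random matrix. If the state evolution holds for all
centered algorithms with linear maps $u_t$ and i.i.d.\ side information, then
$\W$ is $\mu$-delocalized.
\end{theorem}

We turn to sufficiency, starting with independent entries.

\begin{definition}\label{def:ind}
A symmetric matrix $\W$ is of \emph{Wigner type} if its entries on and above the
diagonal are independent with mean zero, and the variances
$S_{ij}=\E[W_{ij}^2]$ satisfy
\[\sup_n\max_i\sum_j S_{ij}<\infty,\qquad
\frac1n\sum_i\Big|\sum_j S_{ij}-1\Big| \to 0.\]
The side information is \emph{unaligned} if, for each bounded continuous $q$,
almost surely
\[\frac1n\sum_i\Big|\sum_j S_{ij}\,q(f[j])-\E[q(F)]\Big| \to 0.\]
\end{definition}

When $S_{ij}$ does not depend on $(i,j)$, all side information is unaligned. Let
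$r[i]=(\sum_j W_{ij}^2)^{1/2}$ be the row norms, and consider the conditions
\begin{align}
\frac1n\sum_{i,j}\E\big[W_{ij}^2\,1\{|W_{ij}|>\tau\}\big] \to 0
&\quad\text{for every } \tau>0,\tag{L}\label{eq:L}\\
\limsup_{n\to\infty}\|\br\|_k<\infty \text{ almost surely}
&\quad\text{for every } k \geq 1.\tag{R}\label{eq:R}
\end{align}

\begin{theorem}\label{thm:ind}
Let $\W$ be of Wigner type, and let $\mu=\mu_{\mathrm{sc}}$.
\begin{enumerate}[(a)]
\item The state evolution holds weakly for every algorithm with i.i.d.\ side
information and bounded $u_2,\ldots,u_T$ if and only if \eqref{eq:L} holds.
\item The following are equivalent: {\rm(i)} $\W$ is $\mu$-universal;
{\rm(ii)} $\W$ is $\mu$-delocalized; {\rm(iii)} both \eqref{eq:L} and
\eqref{eq:R} hold.
\end{enumerate}
Under the conditions of {\rm(a)} or {\rm(b)}, the corresponding convergence holds
for all unaligned side information.
\end{theorem}

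Next we consider invariant matrices.

\begin{theorem}\label{thm:sign}
Let $\W=\bPi\M\bPi^\top$, where $\M$ is symmetric, $\bPi$ is a uniformly random
signed permutation matrix, and $\bPi,\M,\bff$ are independent. Then $\W$ is
$\mu$-universal if and only if $\M$ is $\mu$-delocalized. In that case the state
evolution holds for all side information.
\end{theorem}

\begin{theorem}\label{thm:perm}
Let $\W=\bP\M\bP^\top$, where $\M$ is symmetric with
$\limsup_n\|\M\|_\op<\infty$ almost surely, $\bP$ is a uniformly random
permutation matrix, and $\bP,\M,\bff$ are independent. Then the state evolution
holds for every centered algorithm if and only if $\M$ is $\mu$-delocalized.
\end{theorem}

\begin{remark}[Comparison with \cite{WZF24}]\label{rem:WZF}
The initializations and non-linearities of \cite{WZF24} fit Assumption
\ref{assump} once $\bu_1$ and a power of $|f[i]|$ are appended to the side
information. Their generalized Wigner matrices satisfy \eqref{eq:L} by the
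hypothesis on third moments, and \eqref{eq:R} by Lemma \ref{lem:rows} below. Their
alignment condition for polynomials implies ours, because they assume that
$nS_{ij}$ is bounded and that polynomials are dense in $L^2$. Hence
\cite[Theorem 2.4]{WZF24} is true without its condition on $\|\W\|_\op$.

The matrices of \cite[Theorem 2.8]{WZF24} are $\mu$-delocalized. Indeed, the
off-diagonal terms of \eqref{eq:D} contribute at most
$n^{-1+2\eps}\cdot n^{-1}\Tr\W^{2k}$. The limit of the diagonal terms is
determined by the diagonal distribution, and it is zero for an orthogonally
invariant matrix. So Theorem \ref{thm:sign} contains that result.
\end{remark}

\begin{remark}[Convergence in probability]\label{rem:prob}
The proofs apply along any subsequence of dimensions, and Theorem \ref{thm:nec}
uses only countably many algorithms. Therefore the equivalences between state
evolution and \eqref{eq:D} also hold with convergence in probability on both
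sides. If $\bff$ is i.i.d., a permutation of the coordinates does not change the
law of the empirical distribution. In that case the random permutation can be
dropped from Theorems \ref{thm:sign} and \ref{thm:perm}, with convergence in
probability. Theorem \ref{thm:perm} then applies to deterministic matrices.
\end{remark}

\begin{remark}
Neither extra hypothesis of Theorem \ref{thm:perm} can be deleted. A normalized
Walsh--Hadamard matrix is delocalized, but it maps the non-centered vector $\one$
to a vector with one non-zero entry. Adding $(\log n)\one\one^\top/n$ to $\M$
preserves \eqref{eq:D}, but it shifts $\bz_1$ by $\one$ if
$\langle\bu_1\rangle=1/\log n$.
\end{remark}

\subsection{Strategy of proof}

Necessity comes from comparing the fourth moments of a linear iteration under
Gaussian and Rademacher side information.

For sufficiency with a bounded norm, we do not expand the iterates in moments,
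since these may diverge under \eqref{eq:D} when there are no signs. We realize
the side information as a function of a Gaussian vector and differentiate. The
Jacobians are alternating products of polynomials in $\M$ and diagonal matrices.
Lemma \ref{lem:word} shows that smallness in $\|\cdot\|_{(4)}$ passes from the
polynomials to these products, and Stein's method then gives Gaussian limits.

To remove the norm bound, we truncate the matrix at each dyadic level $\lambda$.
Consecutive truncations differ on a fraction $\delta$ of the coordinates or
eigenvectors, and $\delta$ decays faster than every power of $\lambda$. We show
that the iterates have norm at most $\lambda^C\delta^c$ on the exceptional part.
This polynomial loss in $\lambda$ is then summable.

\subsection{Universality of AMP algorithms for rectangular matrices}

Let $\A \in \R^{m\times n}$ with $m/n \to \gamma \in (0,\infty)$. For side
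information $\bff$ with $m$ rows and $\bff'$ with $n$ rows, consider
\begin{align*}
\bu_t&=u_t(\by_{1:t-1},\bff), &
\bz_t&=\A^\top\bu_t-\gamma\sum_{s<t}\E[\partial_s u_t(Y_{1:t-1},F)]\,\bv_s,\\
\bv_t&=v_t(\bz_{1:t},\bff'), &
\by_t&=\A\bv_t-\sum_{s \leq t}\E[\partial_s v_t(Z_{1:t},F')]\,\bu_s.
\end{align*}
Here $Y$ and $Z$ are centered Gaussian vectors independent of $(F,F')$, defined
recursively by $\E[Z_rZ_s]=\gamma\E[U_rU_s]$ and $\E[Y_rY_s]=\E[V_rV_s]$, with
$U_t=u_t(Y_{1:t-1},F)$ and $V_t=v_t(Z_{1:t},F')$. We assume that these covariance
matrices are non-singular, and impose the analogues of Assumption
\ref{assump}(a,b).

\begin{corollary}\label{cor:rect}
Suppose $\A$ has independent entries of mean $0$ and variance $1/n$ that satisfy
\eqref{eq:L}, and that its row norms and column norms satisfy \eqref{eq:R}. Then
almost surely $(\by_{1:T},\bff) \toWtwo (Y_{1:T},F)$ and
$(\bz_{1:T},\bff') \toWtwo (Z_{1:T},F')$.
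\end{corollary}

\begin{proof}
We use an embedding of the kind used in \cite{JM13}. Let $c=\sqrt{1+\gamma}$, and
let $c\W$ have off-diagonal blocks $\A,\A^\top$ and symmetric diagonal blocks with
independent $\cN(0,1/n)$ entries. Then $\W$ is of Wigner type with constant
variances. It satisfies \eqref{eq:L}, and \eqref{eq:R} by Lemma \ref{lem:rows}.
Append the block label to the side information, and run \eqref{eq:AMP} with
inputs $c(\bu_t,0)$ at time $2t-1$ and $c(0,\bv_t)$ at time $2t$. The two blocks
have limiting weights $\gamma/c^2$ and $1/c^2$. So \eqref{eq:presc} reproduces the
coefficients and covariances above, with zero covariance between odd and even
times. The lower block of the output at time $2t-1$ is $\bz_t$, and the upper
block at time $2t$ is $\by_t$. Now apply Theorem \ref{thm:ind}(b).
\end{proof}

\subsection{Applications}

\begin{example}[Sparse graphs]
Let $\W$ be the centered adjacency matrix of an Erd\H{o}s--R\'enyi graph with edge
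probability $p_n$, divided by $\sqrt{d_n}$, where $d_n=np_n(1-p_n)$. Condition
\eqref{eq:L} holds if and only if $d_n \to \infty$, and then \eqref{eq:R} holds by
Lemma \ref{lem:rows}. So $\W$ is $\mu_{\mathrm{sc}}$-universal if and only if
$d_n \to \infty$. By Remark \ref{rem:WZF}, the logarithmic degree condition can
likewise be dropped for the noise matrix of the stochastic block model in
\cite[Example 2.24]{WZF24}.
\end{example}

\begin{example}[Heavy tails]
Let $\sqrt n\,W_{ij}$ be i.i.d.\ copies of a variable $\zeta$ with mean $0$ and
variance $1$. Then \eqref{eq:L} holds, so bounded non-linearities need no further
moments. For general Lipschitz non-linearities, \emph{the state evolution holds in
probability for all algorithms if and only if $\E|\zeta|^l<\infty$ for every
$l<4$.}

To see sufficiency, note that these moments give
$\PP[\max_{i,j}|W_{ij}|>n^a] \to 0$ for each $a>0$. Every subsequence therefore
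has a further subsequence along which, almost surely, this event eventually fails
for each $a$. For $l \geq 3$,
\[\sum_j\E\big[|W_{ij}|^l\,1\{|W_{ij}| \leq n^a\}\big]
\leq n^{a(l-3)-1/2}\,\E|\zeta|^3.\]
Lemma \ref{lem:rows}, with $a$ small depending on $k$, gives \eqref{eq:R} along
that subsequence. Conversely, \eqref{eq:D} in probability implies
$\max_{i,j}|W_{ij}| \leq (\Tr\W^{2k})^{1/2k} \leq n^{1/k}$ with probability
tending to one. Hence $n^2\,\PP[|\zeta|>n^{1/2+1/k}] \to 0$ for every $k$, which
gives the moments.

This class includes laws for which $\|\W\|_\op \to \infty$, such as those with
tail $x^{-4}\log x$. The sufficiency argument applies equally to non-identically
distributed entries of variance $1/n$ with uniformly bounded moments of each order
below four. Through Corollary \ref{cor:rect}, it weakens the moment hypothesis of
\cite{DK26}. (That paper also allows singular covariances and empirical Onsager
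coefficients, which we do not discuss.)
\end{example}

\begin{example}[Structured matrices]
If $\M$ is symmetric and orthogonal, and $\mu$ is uniform on $\{\pm1\}$, then
\eqref{eq:D} reduces to $\|\M\|_{(4)} \to 0$. A direct sum of Walsh--Hadamard
blocks of size $d$ has $\|\M\|_{(4)}^4=1/d$. It therefore qualifies exactly when
$d \to \infty$, however slowly.

For an example with unbounded norm, let $\sqrt d\,\M$ be the adjacency matrix of a
$d$-regular graph, with $d$ and the girth tending to infinity. Counting walks on
the tree shows that $(\M^k)_{ii} \to m_k$ for $\mu_{\mathrm{sc}}$, and that
$(\M^k)_{ij}=O(d^{-l/2})$ at distance $l \leq k$. So \eqref{eq:D} holds and
Theorem \ref{thm:sign} applies.
\end{example}

\begin{example}[Generic eigenvectors]\label{ex:ipr}
Let $\M=\bO\diag(\bd)\bO^\top$, where $\bO$ is a deterministic orthogonal matrix
and $\bd$ has i.i.d.\ entries with law $\mu$. Then \eqref{eq:D} holds in
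probability if and only if $n^{-1}\sum_{i,j}O_{ij}^4 \to 0$.

Indeed, let $\K=\bO\odot\bO$, which is doubly stochastic. The $(i,j)$ entry of
$\M^k-m_k\I$ is $\sum_l (d[l]^k-m_k)O_{il}O_{jl}$. Its fourth moment is at most
$C_k(\K\K^\top)_{ij}^2$, and for $k=1$ it is at least
$\kappa_2^2(\K\K^\top)_{ij}^2$. Since $\|\M\|_\op$ is bounded, the claim follows
from
\[\|\bO\|_{(4)}^8=(n^{-1}\Tr\K\K^\top)^2 \leq \|\K\K^\top\|_{(2)}^2
\leq \|\K\|_{(2)}^2=\|\bO\|_{(4)}^4.\]
\end{example}

\section{Proofs for symmetric matrices}

\subsection{The prescriptions, and necessity}

Let $R(x)=\sum_{j \geq 0}\kappa_{j+1}x^j$, and define polynomials $Q_k$ by
\[Q(\lambda,x)=\sum_{k \geq 0}Q_{k+1}(\lambda)x^k
=\frac{\lambda-R(x)}{1-x(\lambda-R(x))}.\]
Each $Q_k$ is monic of degree $k$. Let $\Q(\lambda)=Q(\lambda,\bPhi_T)$, a lower
triangular matrix whose entries $Q_{ts}(\lambda)$ are polynomials. Set
$\bh_t=\bu_t-\sum_{s<t}\Phi_{ts}\bz_s$ and $H_t=U_t-\sum_{s<t}\Phi_{ts}Z_s$. The
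following representation is essentially that of \cite{LM24}.

\begin{lemma}\label{lem:unfold}
We have $\int Q_k\,d\mu=0$ for all $k$, and
\[\bz_t=\sum_{s \leq t}Q_{ts}(\W)\bh_s,\qquad
\bSig_T=\int \Q(\lambda)\,\E[HH^\top]\,\Q(\lambda)^\top d\mu(\lambda).\]
\end{lemma}

\begin{proof}
Let $K(x)=1/x+R(x)$. By the definition of the free cumulants,
$\int(K(x)-\lambda)^{-1}d\mu=x$ for small $x$. Also
$1+xQ(\lambda,x)=[x(K(x)-\lambda)]^{-1}$. Hence $\int Q(\lambda,x)\,d\mu=0$, and
partial fractions give
\begin{equation}\label{eq:QQ}
\int Q(\lambda,x)Q(\lambda,y)\,d\mu=\frac{\varrho}{1-xy\varrho},\qquad
\varrho=\frac{R(x)-R(y)}{x-y}=\sum_{i,j \geq 0}\kappa_{i+j+2}x^iy^j.
\end{equation}
Let $\bPhi_T$ act on the time index and $\W$ on the coordinates. These actions
commute, and \eqref{eq:AMP} reads $\bz=(\W-R(\bPhi_T))(\bPhi_T\bz+\bh)$. Solving
this triangular system gives the first formula.

By Stein's lemma, $H$ is uncorrelated with $Z_{1:T-1}$, so
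$\bDel_T=\bPhi_T\bSig_T\bPhi_T^\top+\E[HH^\top]$. Interpret $x$ and $y$ as left
multiplication by $\bPhi_T$ and right multiplication by $\bPhi_T^\top$. Then
\eqref{eq:presc} says that $\bSig_T=\varrho\,(xy\bSig_T+\E[HH^\top])$. Together
with \eqref{eq:QQ}, this is the second formula.
\end{proof}

We will approximate a given algorithm by an auxiliary one, as in
\cite[Section 3.3]{WZF24}. Write $F=\psi(G)$ for a random vector $G$. For each
$\eps>0$, let $\tilde u_t(z_{1:t-1},G)$, $t=1,\ldots,T$, be chosen successively
among polynomials or smooth Lipschitz functions. Let $\tilde\B_t$, $\tilde\bSig_t$,
and $\tilde Z_{1:t}$ be their prescriptions, with $\tilde Z$ independent of $G$,
and put
\[e_t=\|\tilde u_t(\tilde Z_{1:t-1},G)-u_t(\tilde Z_{1:t-1},F)\|_{L^2}.\]

\begin{lemma}\label{lem:stable}
Suppose $e_t \leq \eps+|\E[u_t(\tilde Z_{1:t-1},F)]-\E[U_t]|$ for each $t$. Then
$e_t \to 0$, $\tilde\B_T \to \B_T$, and $\tilde\bSig_T \to \bSig_T$ as
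$\eps \to 0$.
\end{lemma}

\begin{proof}
Assume inductively that $\tilde\bSig_{t-1} \to \bSig_{t-1}$, and couple the
Gaussian vectors so that $\tilde Z_{1:t-1} \to Z_{1:t-1}$ in $L^2$. For $r \leq t$,
the Lipschitz condition gives $u_r(\tilde Z_{1:r-1},F) \to U_r$ in $L^2$. Hence
$e_r \to 0$ and $\tilde U_r \to U_r$ in $L^2$. By Stein's lemma, the $r$th row of
$\bPhi_t$ is given by $\bSig_{r-1}^{-1}\E[Z_{1:r-1}U_r]$, and likewise for
$\tilde\bPhi_t$. Thus $\tilde\bPhi_t$ and $\tilde\bDel_t$ converge, and so do the
prescriptions \eqref{eq:presc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
Let $\bff$ have $T$ columns, with entries that are either all i.i.d.\ standard
Gaussian or all i.i.d.\ uniform signs. Take $\bu_1=\bff_1$ and
$\bu_t=\bz_{t-1}+\bff_t$. This algorithm is centered, $\bPhi_T$ is the lower shift,
and $H_t=F_t$. By Lemma \ref{lem:unfold},
\[\bz_T=\sum_{k=1}^T Q_k(\W)\bff_{T+1-k},\qquad \bSig_T=\int\Q\Q^\top d\mu.\]
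The matrix $\bSig_T$ is the same in the two cases. It is non-singular because
$\Q(\lambda)$ is invertible for $\lambda \neq \kappa_1$. By Fubini's theorem, we may
condition on $\W$ and assume that the state evolution holds for all these
algorithms.

In the Gaussian case, $\|\bz_T\|_2^2$ is a non-negative quadratic form, so it is at
least half its mean with probability at least $1/12$ by the Paley--Zygmund
inequality. It also converges. Hence its mean
$\sum_{k \leq T}\|Q_k(\W)\|_{(2)}^2$ is bounded. Since $T$ is arbitrary,
$n^{-1}\Tr\W^{2k}$ is bounded for every $k$.

Let $\sigma_i^2=\sum_{k \leq T}(Q_k(\W)^2)_{ii}$. In both cases, the Khintchine and
Jensen inequalities give
\[\E\|\bz_T\|_8^8 \leq \frac Cn\sum_i\sigma_i^8
\leq \frac{C'}n\sum_{k \leq T}\Tr Q_k(\W)^8=O(1).\]
By uniform integrability, $\E\|\bz_T\|_4^4 \to \E[Z_T^4]$ in both cases. But
$\E[z_T[i]^4]$ equals $3\sigma_i^4$ for Gaussians, and
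$3\sigma_i^4-2\sum_k\sum_j Q_k(\W)_{ij}^4$ for signs. Subtracting gives
$\|Q_k(\W)\|_{(4)} \to 0$ for all $k$. Finally, $\lambda^k-m_k$ is a linear
combination of $Q_1,\ldots,Q_k$.
\end{proof}

\subsection{Universality for matrices with independent entries}\label{sec:ind}

In this section we prove Theorem \ref{thm:ind}. We condition on $\bff$ whenever it
is fixed in advance. We begin with two elementary estimates.

\begin{lemma}\label{lem:rows}
Let $\X$ be symmetric with independent entries on and above the diagonal. If
$\sum_j\E|X_{ij}|^l \leq C$ for all $i$ and $2 \leq l \leq 8k$, then almost surely
$\limsup_n n^{-1}\sum_i(\sum_j X_{ij}^2)^k<\infty$.
\end{lemma}

\begin{proof}
The variables $a_i=\sum_{j \leq i}X_{ij}^2$ are independent, and
$\E[a_i^{4k}] \leq C'$ by Rosenthal's inequality. So $n^{-1}\sum_i a_i^k$ has a
bounded mean and a fourth central moment of order $n^{-2}$. The same is true for
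the sums over $j>i$. Apply the Borel--Cantelli lemma.
\end{proof}

The next bound follows from the method of mixtures \cite{dlPKL04}.

\begin{lemma}\label{lem:self}
Let $\X$ be a rectangular matrix with independent, mean-zero, square-integrable
entries. Let $\bx$ be deterministic with entries in $[-1,1]$, and set
$\sigma_i^2=\sum_j(X_{ij}^2+\E X_{ij}^2)x[j]^2$. For $\lambda,s>0$, with probability
at least $1-e^{-s}$,
\[\sum_{i:\sigma_i \leq \lambda}(\X\bx)[i]^2 \leq 2\sum_i\sigma_i^2+4\lambda^2s.\]
\end{lemma}

\begin{proof}
The inequality $e^{y-y^2/2} \leq 1+y+y^2/2$ on $\R$ shows that
$\E\exp(Y-Y^2/2-\E Y^2/2) \leq 1$ for centered $Y$. With $y_i=(\X\bx)[i]$, it follows
that $\E\exp(ay_i-a^2\sigma_i^2/2) \leq 1$ for all $a \in \R$. Integrating over
$a \sim \cN(0,\lambda^{-2})$ and using $(1+u)^{-1/2} \geq e^{-u/2}$ gives
\[\E\exp\Big(\frac{y_i^2}{2(\lambda^2+\sigma_i^2)}
-\frac{\sigma_i^2}{2\lambda^2}\Big) \leq 1.\]
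Multiply over the independent rows and apply Markov's inequality.
\end{proof}

In the next two lemmas, $\W$ has independent mean-zero entries on and above the
diagonal, the sums $\sum_j S_{ij}$ are uniformly bounded, and \eqref{eq:R} holds.
Let $\rho_i^2=\sum_j(W_{ij}^2+S_{ij})$. Call $A \subseteq [n]$
\emph{$\lambda$-regular} if $\|\W^A\|_\op \leq \lambda$ and $\rho_i \leq \lambda$ for
all $i \notin A$. Supersets of $\lambda$-regular sets are $\lambda$-regular. For
$A \subseteq B$, we will use the identity
\begin{equation}\label{eq:AB}
\W^A-\W^B=\I_B\W^A+\I_{B^c}\W^A\I_B.
\end{equation}

\begin{lemma}\label{lem:reg}
There is a dyadic constant $\lambda_0$ such that the following hold almost surely
for all large $n$, with finite random constants $C_k,C_q$ that do not depend on $n$.
\begin{enumerate}[(a)]
\item There are $\lambda$-regular sets $A_\lambda$, decreasing in dyadic
$\lambda \geq \lambda_0$ and empty for $\lambda>n$, whose densities
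$\delta_\lambda=|A_\lambda|/n$ satisfy $\delta_\lambda \leq C_k\lambda^{-k}$ for
every $k$.
\item For every $q>2$ and all $\bx \in \R^n$, we have
$\|\W\bx\|_1 \leq C_q\|\bx\|_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an integer $\nu \in [n]$, let $J_0=\{i:\rho_i \leq \nu\}$. Take
$\bx \in \{0,\pm1\}^n$ with support of size $m$. Apply Lemma \ref{lem:self}, with
$\lambda=\nu$ and $s=7\eta(m)$, to the lower triangular and the strictly upper
triangular parts of $\W$. If the support lies in $J_0$, then
$\sum_i\sigma_i^2 \leq \nu^2m$ for each part. Also $\sigma_i \leq \nu$ for
$i \in J_0$. There are at most $e^{2\eta(m)}$ vectors $\bx$ for each $m$. So, outside
an event of probability $O(n^{-3})$, for all $\nu$ and all such $\bx$ supported in
$J_0$,
\begin{equation}\label{eq:cut}
|\I_{J_0}\W\bx|^2 \leq 120\,\nu^2\eta(m).
\end{equation}

We use the Grothendieck--Pietsch theorem (see \cite[Section 3]{LLV17}): for a real
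matrix $\X$ with columns indexed by $J$, there is a probability vector
$(w_j)_{j \in J}$ such that, for all $\bx$,
\[|\X\bx|^2 \leq \frac\pi2\Big(\max_{\by \in \{\pm1\}^J}|\X\by|^2\Big)
\sum_j w_jx[j]^2.\]
Given a non-empty $J_l \subseteq J_0$ with $|J_l| \leq 2^{-l}n$, apply this to the
$J_0\times J_l$ block of $\W$, and let $J_{l+1}=\{j \in J_l:w_j>2^{l+1}/n\}$. Then
$|J_{l+1}| \leq 2^{-l-1}n$. By \eqref{eq:cut}, the $J_0\times(J_l\setminus J_{l+1})$
block has squared operator norm at most
$C\nu^2\,2^l\eta(2^{-l}n)/n \leq C\nu^2(l+1)$. (If $J_l$ is empty, so is $J_{l+1}$.)
Summing over $l<\nu$ shows that $A'_\nu=J_0^c\cup J_\nu$ is $C_*\nu^2$-regular, for
an absolute constant $C_* \geq 1$. By \eqref{eq:R}, its density is at most
$C_k\nu^{-k}+2^{-\nu}$ for every $k$.

Take $\lambda_0 \geq C_*$. Let $A_\lambda$ be the union of the sets $A'_\nu$ with
$\nu=\lfloor\sqrt{\lambda'/C_*}\rfloor$, over dyadic $\lambda' \in [\lambda,n]$. For
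$\lambda>n$ this union is empty, and it is $\lambda$-regular because
$\sum_i\rho_i^2=O(n)$. This proves (a).

For (b), write $\W=\W^{A_{\lambda_0}}+\sum_\lambda(\W^{A_{2\lambda}}-\W^{A_\lambda})$.
By \eqref{eq:AB} and H\"older's inequality,
\[\|(\W^{A_{2\lambda}}-\W^{A_\lambda})\bx\|_1
\leq 2\lambda\big(\delta_\lambda^{1/2}\|\bx\|_2+\|\I_{A_\lambda}\bx\|_2\big)
\leq 4\lambda\,\delta_\lambda^{1/2-1/q}\|\bx\|_q.\]
This is summable over dyadic $\lambda$ by (a).
\end{proof}

The following a priori bound replaces the assumption on the operator norm.

\begin{lemma}\label{lem:apriori}
For some $p' \in (2,p]$, almost surely
$\limsup_n(\|\bu_t\|_{p'}+\|\bz_t\|_{p'})<\infty$ for all $t \leq T$.
\end{lemma}

\begin{proof}
Let $\bu_t^A,\bz_t^A$ be the iterates of \eqref{eq:AMP} with $\W^A$ in place of $\W$.
Consider $A \subseteq B$ with $\delta=|B|/n>0$. Let $\bx_t^B$ be obtained from
$\I_{B^c}\bu_t^B$ by setting to zero every entry larger than $\delta^{-1/4}$ in
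absolute value. It is a function of $\W^B$, so it is independent of the
$(B\setminus A)\times B^c$ block of $\W$, whose entries are independent. Apply Lemma
\ref{lem:self} to this block and to $\delta^{1/4}\bx_t^B$, with $s=7\eta(|B|)$. There
are at most $e^{2\eta(m)}$ pairs $(A,B)$ with $|B|=m$. Hence almost surely for large
$n$, for all $t$, all dyadic $\lambda \leq 2n$, and all pairs with $A$
$\lambda$-regular,
\begin{equation}\label{eq:cavity}
\|\I_B\W^A\bx_t^B\|_2^2 \leq 30\,\lambda^2\delta^{1/2}\log(e/\delta).
\end{equation}
The rest of the proof is deterministic.

Call a quantity \emph{controlled} if it is at most $\lambda^C\delta^c$ for all such
$\lambda,A,B$, where $C>0$ and $c \in (0,1]$ depend only on the algorithm, $p$, and
$\sup_n\|\bff\|_p$. We show by induction on $t$ that
\begin{equation}\label{eq:controlled}
\|\I_B\bu_t^A\|_2,\quad \|\bu_t^A-\bu_t^B\|_2,\quad
\|\I_B\bz_t^A\|_2,\quad \|\bz_t^A-\bz_t^B\|_2
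\quad\text{are controlled.}
\end{equation}
The first two follow from the inductive hypothesis, Assumption \ref{assump}(b), and
$\|\I_B\bff\|_2 \leq \delta^{1/2-1/p}\|\bff\|_p$. Apply the first to the pair
$(B,[n])$, to get $\|\bu_t^B\|_2 \leq \lambda^C$. Then the set
\[B'=B\cup\{i:|u_t^B[i]|>\delta^{-1/4}\}\]
has density at most $\delta+\lambda^{2C}\delta^{1/2}$. Applying the first bound to the
pair $(B,B')$ shows that $\|\I_{B'}\bu_t^B\|_2$ is controlled. Now
\[\bu_t^A=\I_B\bu_t^A+\I_{B^c}(\bu_t^A-\bu_t^B)+\I_{B'\setminus B}\bu_t^B+\bx_t^B.\]
Multiply by $\I_B\W^A$. Use $\|\W^A\|_\op \leq \lambda$ for the first three terms, and
\eqref{eq:cavity} for the last. This shows that $\|\I_B\W^A\bu_t^A\|_2$ is controlled,
and hence so is $\|\I_B\bz_t^A\|_2$. By \eqref{eq:AB},
\[\W^A\bu_t^A-\W^B\bu_t^B
=\I_B\W^A\bu_t^A+\I_{B^c}\W^A\I_B\bu_t^A+\W^B(\bu_t^A-\bu_t^B).\]
Each term has controlled norm, which completes the induction.

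Apply \eqref{eq:controlled} to the pairs $A_{2\lambda} \subseteq A_\lambda$ of Lemma
\ref{lem:reg}, and sum over scales:
\[\|\bz_t-\bz_t^{A_\lambda}\|_2
\leq \sum_{\text{dyadic }\lambda' \geq \lambda}(2\lambda')^C\delta_{\lambda'}^c
\leq C'/\lambda.\]
For any set $B$ of density $\delta$, the pair $(A_\lambda,A_\lambda\cup B)$ then gives
\[\|\I_B\bz_t\|_2 \leq C'/\lambda+\lambda^C(\delta+\delta_\lambda)^c
\leq C''/\lambda+\lambda^C\delta^c.\]
Choose $\lambda$ of order $\delta^{-c'}$, where $c'=\min(c/(C+1),1/4)$. We obtain
$\|\I_B\bz_t\|_2=O(\delta^{c'})$ uniformly in $B$. So the $m$th largest entry of $\bz_t$
in absolute value is $O((m/n)^{c'-1/2})$, and $\|\bz_t\|_{p'}$ is bounded whenever
$p'(1/2-c')<1$. Assumption \ref{assump}(b) gives the bound for $\bu_t$.
\end{proof}

Now let $\W$ be of Wigner type and assume \eqref{eq:L}. Let $\omega_n$ be the left
side of \eqref{eq:L} at level $\tau_n$, where $\tau_n \to 0$ so slowly that
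$\omega_n/\tau_n^2 \to 0$. Decompose
\[\W=\W'+\bH+\bN,\qquad H_{ij}=W_{ij}1\{|W_{ij}|>\tau_n\},\qquad \bN=-\E\bH.\]
We record four properties.
\begin{enumerate}[(T1)]
\item The entries of $\W'$ are centered and bounded by $2\tau_n$. Their variances
satisfy $S'_{ij} \leq S_{ij}$ and $n^{-1}\sum_{i,j}(S_{ij}-S'_{ij}) \leq 2\omega_n$.
By Lemma \ref{lem:rows}, $\W'$ satisfies \eqref{eq:R}, so Lemma \ref{lem:reg} applies
to it.
\item The expected number of non-zero entries of $\bH$ is at most
$n\omega_n/\tau_n^2$. By Chernoff's bound, $\bH$ has $o(n)$ non-zero rows almost
surely.
\item The sums $c[j]=\sum_i|N_{ij}|$ are at most $C/\tau_n$ and have average at most
$\omega_n/\tau_n$. Hence
$\|\bN\bx\|_1 \leq (C\omega_n/\tau_n^2)^{1/2}\|\bx\|_2$ for all $\bx$.
\item I.i.d.\ side information is unaligned. Indeed, by (T1) we may replace $S$ by $S'$
in Definition \ref{def:ind}. The average there then has mean $o(1)$, because
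$\sum_j S_{ij}'^2=O(\tau_n^2)$. It changes by $O(1/n)$ when one row of $\bff$ changes,
so McDiarmid's inequality applies.
\end{enumerate}

A \emph{tensor network} is a finite tree $(\mathcal V,\mathcal E)$ whose vertices carry
bounded continuous functions $q_v$. Its value is
\[\val(\W')=\frac1n\sum_{\mathbf i \in [n]^{\mathcal V}}
\prod_{v \in \mathcal V}q_v(f[i_v])\prod_{(u,v) \in \mathcal E}W'_{i_ui_v}.\]

\begin{lemma}\label{lem:network}
If $\bff$ is unaligned, then $\val(\W')$ converges almost surely to
$\sum_\pi\prod_{U \in \pi}\E[\prod_{v \in U}q_v(F)]$. The sum is over the partitions
$\pi$ of $\mathcal V$ whose quotient multigraph is a tree with every edge doubled.
\end{lemma}

\begin{proof}
Summing over leaves one at a time shows that for a forest with $a$ components,
\begin{equation}\label{eq:forest}
\sum_{\mathbf i}\prod_{\text{edges }(u,v)}S'_{i_ui_v} \leq Cn^a.
\end{equation}
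Split $\E[\val(\W')]$ by the partition $\pi$ that $\mathbf i$ induces. A term vanishes
unless each edge of the quotient has multiplicity $l \geq 2$. Choose a spanning tree of
the quotient. Bound the moment on a tree edge by $S'_{ij}(2\tau_n)^{l-2}$, and on any
other edge or loop by $(2\tau_n)^l$. By \eqref{eq:forest}, $\pi$ contributes $O(\tau_n)$
unless its quotient is a doubled tree.

For a doubled tree, we may drop the requirement that different blocks have different
indices. A coincidence creates an edge outside a spanning tree, and so it costs a factor
$\max S'_{ij} \leq 4\tau_n^2$. Now sum over a leaf with label $q$. This produces
$\sum_jS'_{ij}q(f[j])=\E[q(F)]+e[i]$, where $n^{-1}\sum_i|e[i]| \to 0$ by (T1) and the
hypothesis on $\bff$. Rooting the remaining tree at $i$ shows that the error contributes
$O(n^{-1}\sum_i|e[i]|)$. Removing all leaves in turn gives the stated limit for the
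expectation.

Finally, expand the fourth central moment over four index tuples. A term vanishes if one
tuple shares no index with the others, so the union of the four graphs has at most two
components. The term is a signed sum of 16 products of moments, times bounded labels.
Each product is zero or at most $\prod S'_{ij}$ over a spanning forest. By
\eqref{eq:forest}, the fourth central moment is $O(n^{-2})$, and the Borel--Cantelli
lemma applies.
\end{proof}

The limit in Lemma \ref{lem:network} is the one found for GOE matrices in
\cite[Lemmas 3.4 and 3.5]{WZF24}. We combine it with two published facts about algorithms
with polynomial non-linearities and bounded side information.
\begin{itemize}
\item Each empirical moment of the iterates and side information is a finite sum of tensor
network values, with networks that do not depend on the matrix \cite[Lemma 3.10]{WZF24}.
\item For GOE matrices, these moments converge almost surely to those of the state
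evolution, provided that $\E[U_1^2]>0$ and each $u_t$, $t \geq 2$, is non-affine in
$z_{t-1}$ for every value of its other arguments. This is \cite[Theorem 4.3]{Fan22}, in the
form used in \cite[Section 3.3]{WZF24}.
\end{itemize}
Hence the second fact also holds for $\W'$, when the side information is unaligned.

\begin{lemma}\label{lem:compare}
Assume \eqref{eq:L}, and let $\bff$ be unaligned. Suppose that for some $p' \in (2,p]$,
almost surely $\limsup_n\|\bu_t\|_{p'}<\infty$ for all $t \leq T$. Then the state evolution
holds weakly.
\end{lemma}

\begin{proof}
Let $G=\arctan F$, applied coordinatewise. The law of a Gaussian vector together with $G$
has exponential moments, so polynomials are dense in its $L^{p'}$ space. Choose polynomials
$\tilde u_t$ successively, with
\[\|\tilde u_t(\tilde Z_{1:t-1},G)-u_t(\tilde Z_{1:t-1},F)\|_{L^{p'}} \leq \eps.\]
Adding a small multiple of a high power of $z_{t-1}$ makes them non-affine. Lemma
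\ref{lem:stable} applies to this choice.

Let $\tilde\bu_t,\tilde\bz_t$ be the iterates of this algorithm on $\W'$, with side
information $\arctan\bff$. By the preceding discussion, all empirical moments of
$(\tilde\bz,\arctan\bff)$ converge to those of $(\tilde Z,G)$, and these moments determine
the law. So $(\tilde\bz,\bff)$ converges weakly to $(\tilde Z,F)$. By uniform integrability,
\begin{equation}\label{eq:polyerr}
\lim_n\|u_t(\tilde\bz_{1:t-1},\bff)-\tilde\bu_t\|_{p'} \leq \eps,
\end{equation}
and $\lim_n\|u_t(\tilde\bz_{1:t-1},\bff)\|_{p'}$ stays bounded as $\eps \to 0$.

Let $d(\bx)=n^{-1}\sum_i\min(|x[i]|,1)$, and fix $q \in (2,p')$. We claim that
$\|\bu_t-\tilde\bu_t\|_q$ and $d(\bz_t-\tilde\bz_t)$ vanish as $n \to \infty$ and then
$\eps \to 0$ along a sequence. Assume this for all earlier times. Then
$\bu_t-u_t(\tilde\bz_{1:t-1},\bff)$ vanishes in $d$ by the Lipschitz condition. It is bounded
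in $\|\cdot\|_{p'}$, so it vanishes in $\|\cdot\|_q$. With \eqref{eq:polyerr}, this proves the
first claim. For the second, write
\[\bz_t-\tilde\bz_t=\W'(\bu_t-\tilde\bu_t)+\bH\bu_t+\bN\bu_t
-\sum_{s \leq t}(b_{ts}\bu_s-\tilde b_{ts}\tilde\bu_s).\]
The four terms vanish in $d$ by Lemma \ref{lem:reg}(b), (T2), (T3), and Lemma
\ref{lem:stable}, respectively. Since $\tilde\bSig_T \to \bSig_T$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ind}]
Assume \eqref{eq:L}, and let $\bff$ be unaligned. By (T4), this includes the i.i.d.\ case.
If $u_2,\ldots,u_T$ are bounded, then Lemma \ref{lem:compare} applies with $p'=p$. If instead
\eqref{eq:R} holds, then it applies by Lemma \ref{lem:apriori}, and the bound on
$\|\bz_t\|_{p'}$ upgrades the convergence to $W_2$. This proves sufficiency in (a), the
implication (iii)$\Rightarrow$(i), and the final assertion. The implication
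(i)$\Rightarrow$(ii) is Theorem \ref{thm:nec}.

For the remaining implications, let $I$ be an independent uniform index in $[n]$. Suppose that
\begin{equation}\label{eq:rowcond}
r[I]^2 \to 1 \quad\text{and}\quad \sum_jW_{Ij}^4 \to 0 \quad\text{in probability.}
\end{equation}
Since $\E[r[I]^2] \to 1$, the variables $r[I]^2$ are uniformly integrable. The sum in
\eqref{eq:L} is at most $\E[r[I]^2\,1\{\sum_jW_{Ij}^4>\tau^4\}]$, so \eqref{eq:L} follows.

Condition (ii) with $k=1,2$ gives \eqref{eq:rowcond}. It also gives \eqref{eq:R}, because
$\|\br\|_{2k}^{2k} \leq n^{-1}\Tr\W^{2k} \to m_{2k}$. This proves (ii)$\Rightarrow$(iii).

For necessity in (a), take $T=1$ and $\bu_1=\bff$, so that $(\W\bff)[I]$ converges in law to
$\cN(0,1)$. For Gaussian $\bff$ this says that $\E[e^{-\theta^2r[I]^2/2}] \to e^{-\theta^2/2}$
for all $\theta$. Hence $r[I]^2 \to 1$ in probability. For Rademacher $\bff$, the eighth moment
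of $(\W\bff)[I]$ is bounded on the event $r[I] \leq 2$. Its fourth moment on this event
therefore converges:
\[\E\Big[\Big(3r[I]^4-2\sum_jW_{Ij}^4\Big)1\{r[I] \leq 2\}\Big] \to 3.\]
This gives \eqref{eq:rowcond}, and hence \eqref{eq:L}.
\end{proof}

\subsection{Universality for permutation-invariant matrices of bounded norm}

In this section we prove Theorem \ref{thm:perm}. We use the elementary inequalities
\begin{equation}\label{eq:norms}
\begin{gathered}
\|\X\Y\|_{(2)} \leq \|\X\|_{(2)}\|\Y\|_\op,\qquad
\|\X\|_{(4)}^2 \leq \|\X\|_\op\|\X\|_{(2)} \leq \|\X\|_\op^2,\\
\|\X\odot\Y\|_{(2)} \leq \|\X\|_{(4)}\|\Y\|_{(4)},\qquad
\|\X\odot\X\|_\op \leq \|\X\|_\op^2.
\end{gathered}
\end{equation}
We also use two standard facts about a standard Gaussian vector $\bg$ of any dimension. Let
$\bg^\alpha=\alpha\bg+\sqrt{1-\alpha^2}\,\bg'$, where $\bg'$ is an independent copy. For $C^1$
functions $\phi,\chi$ with bounded gradients,
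\begin{equation}\label{eq:gauss}
\E[(\phi-\E\phi)^4] \leq C\,\E|\nabla\phi|^4,\qquad
\Cov(\phi,\chi)=\int_0^1\E[\nabla\phi(\bg^\alpha)^\top\nabla\chi(\bg)]\,d\alpha.
\end{equation}
Call a random matrix $\X$ of uniformly bounded operator norm \emph{negligible} if
$\E\|\X\|_{(4)}^4 \to 0$. This property is preserved under sums and under multiplication by
bounded diagonal matrices.

\begin{lemma}\label{lem:word}
Let $\bPsi_0,\ldots,\bPsi_k$ be deterministic negligible matrices. Let
$\bd_1(\bg),\ldots,\bd_k(\bg) \in \R^n$ be $C^1$ functions with entries bounded by $C$, whose
Jacobians satisfy $\|\J_a\|_\op \leq C$. Suppose that $\|\E\bd_a\|_2 \to 0$, and set
$\D_a=\diag(\bd_a)$. Then $\X=\bPsi_0\D_1\bPsi_1\cdots\D_k\bPsi_k$ is negligible.
\end{lemma}

\begin{proof}
We induct on $k$, the case $k=0$ being trivial. For each $a$, write $\X=\X_a\D_a\Y_a$. Then
$\X_a$ is negligible by induction, and
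\[\nabla X_{ij}=\sum_a\sum_l(\X_a)_{il}(\Y_a)_{lj}\nabla d_a[l],\qquad
|\nabla X_{ij}|^2 \leq C\sum_a\big[(\X_a\odot\X_a)(\Y_a\odot\Y_a)\big]_{ij}.\]
By \eqref{eq:gauss} and \eqref{eq:norms},
\[\E\|\X-\E\X\|_{(4)}^4 \leq C\sum_a\E\|\X_a\odot\X_a\|_{(2)}^2
=C\sum_a\E\|\X_a\|_{(4)}^4 \to 0.\]

It remains to bound $\E\X=\bPsi_0\E[\D_1\Y_1]$. For $a \geq 2$, write $\Y_1=\Z_a\D_a\Y_a$, where
$\Z_a=\bPsi_1\D_2\cdots\bPsi_{a-1}$ is negligible by induction. Apply the covariance identity to
$d_1[l]$ and $(\Y_1)_{lj}$ for each $(l,j)$. This gives
\[\E[\D_1\Y_1]=\E[\D_1]\,\E[\Y_1]
+\sum_{a \geq 2}\int_0^1\E\big[(\K_a\odot\Z_a)\Y_a\big]\,d\alpha,\qquad
\K_a=\J_1(\bg^\alpha)\J_a(\bg)^\top,\]
where $\Z_a$ and $\Y_a$ are evaluated at $\bg$. The first term vanishes in $\|\cdot\|_{(2)}$ by
hypothesis. Since $\|\K_a\|_\op \leq C$, \eqref{eq:norms} gives
$\|(\K_a\odot\Z_a)\Y_a\|_{(2)} \leq C\|\Z_a\|_{(4)}$. Thus $\|\E\X\|_{(2)} \to 0$, and so
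$\|\E\X\|_{(4)} \to 0$.
\end{proof}

Let $\M$ be deterministic and $\mu$-delocalized, with bounded norm. Then $q(\M)$ is negligible
for every polynomial $q$ with $\int q\,d\mu=0$. Let $\bg \in \R^{n\times d}$ have i.i.d.\
standard Gaussian entries. An \emph{orthogonal family} is a finite list of vectors
\[\by_a=q_a(\M)\bh_a,\qquad \bh_a=h_a\big((\by_b)_{b \prec a},\bg\big),\]
with the following properties. Each index has a level in $\{1,2,\ldots\}$, and $b \prec a$ means
that $b$ has lower level than $a$. Each $q_a$ is a polynomial with $\int q_a\,d\mu=0$. Each $h_a$
is $C^2$, with bounded first and second derivatives. Define, level by level, a centered Gaussian
vector $Y$ independent of $G \sim \cN(0,\I_d)$ by
\begin{equation}\label{eq:OAMPcov}
\E[Y_aY_b]=\Big(\int q_aq_b\,d\mu\Big)\E[H_aH_b],\qquad H_a=h_a((Y_b)_{b \prec a},G).
\end{equation}
We require that $\E[H_a]=0$ and that $\E[\partial_bh_a(Y,G)]=0$ for all $b \prec a$.

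\begin{proposition}\label{prop:OAMP}
For every orthogonal family, $(\by,\bg) \toWtwo (Y,G)$ in probability. Moreover, for every
Lipschitz function $\phi$,
\begin{equation}\label{eq:homog}
\big\|\E[\phi(\by,\bg)]-\E[\phi(Y,G)]\one\big\|_2 \to 0.
\end{equation}
\end{proposition}

\begin{proof}
We induct on the largest level $\ell$, for all families and all $d$ at once. The claim for the
empty family is clear. Each map $\bg \mapsto \by_a$ is Lipschitz in the Euclidean norm, uniformly
in $n$. By induction $\|\E\bh_a\|_2 \to 0$, so $\|\E\by_a\|_2 \to 0$.

\emph{Step 1: products of Jacobians.} Fix $\alpha \in [0,1]$. The vectors of level less than $\ell$,
computed from both $\bg$ and $\bg^\alpha$, form an orthogonal family in the array $(\bg,\bg')$. The
inductive hypothesis applies to it. Call a diagonal matrix \emph{smooth} if its diagonal is a bounded
$C^1$ function, with bounded gradient, of the rows of this family and of $(\bg,\bg')$. Products of
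smooth matrices are smooth. By \eqref{eq:homog}, each smooth $\D$ satisfies
$\|\E\D-c\I\|_{(2)} \to 0$ for a constant $c$, and we call it \emph{centered} if $c=0$.

A \emph{word} is a product $\bPsi_0\D_1\cdots\D_k\bPsi_k$, $k \geq 0$, in which the $\D_a$ are smooth
and centered and the $\bPsi_a$ are polynomials in $\M$ with $\mu$-mean zero. Words are negligible by
Lemma \ref{lem:word}. We claim that for words $\X,\Y$ and a smooth $\D$, there is a constant $\beta$
such that
\begin{equation}\label{eq:scalar}
\X\D\Y-\beta\I \text{ is negligible.}
\end{equation}
Write $\X=\X'q(\M)$ and $\Y=q'(\M)\Y'$, and let $c'=\int qq'\,d\mu$. With $c$ the constant of $\D$,
\[\X\D\Y=\X(\D-c\I)\Y+c\,\X'(qq'-c')(\M)\Y'+cc'\,\X'\Y'.\]
The first two terms are multiples of words. The product $\X'\Y'$ is either $\I$, or a word times a
smooth matrix, or a shorter product of the same form as $\X\D\Y$. So \eqref{eq:scalar} follows by
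induction on the length.

Let $\J_{a,j}$ be the Jacobian of $\by_a$ with respect to the $j$th column of $\bg$. The chain rule gives
\[\J_{a,j}=q_a(\M)\Big(\diag(\partial_{g_j}h_a)
+\sum_{b \prec a}\diag(\partial_bh_a)\J_{b,j}\Big).\]
The matrices $\diag(\partial_bh_a)$ are smooth and centered. So $\J_{a,j}$ is a finite sum of terms
$\X\D$, with $\X$ a word and $\D$ smooth, and this holds at both $\bg$ and $\bg^\alpha$. Therefore
$\J_{a,j}$ is negligible. By \eqref{eq:scalar}, $\J_{a,j}(\bg^\alpha)\J_{b,j}(\bg)^\top$ is a constant
multiple of $\I$ plus a negligible matrix.

\emph{Step 2: Gaussian limits.} For vectors $\theta,\theta'$, define
\[\Theta_i=\sum_a\theta_ay_a[i]+\sum_j\theta'_jg[i,j],\qquad
K_i=\int_0^1\nabla\Theta_i(\bg^\alpha)^\top\nabla\Theta_i(\bg)\,d\alpha.\]
The integrand consists of $|\theta'|^2$ and diagonal entries of the matrices in Step 1. By dominated
convergence in $\alpha$, there is a symmetric matrix $\Gamma$, not depending on $(\theta,\theta')$, such that
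\[\frac1n\sum_i\E|K_i-\sigma^2| \to 0,\qquad \sigma^2=\theta^\top\Gamma\theta+|\theta'|^2.\]
Since $\E[K_i]=\Var[\Theta_i]$, the matrix $\Gamma$ is positive semi-definite. Let
$\bar\Theta_i=\Theta_i-\E\Theta_i$ and $\varphi_i(s)=\E[e^{\mathrm is\bar\Theta_i}]$. By \eqref{eq:gauss},
$\varphi_i'(s)=-s\,\E[K_ie^{\mathrm is\bar\Theta_i}]$. Integrating this gives
$|\varphi_i(1)-e^{-\sigma^2/2}| \leq \E|K_i-\sigma^2|$. As $\|\E\by_a\|_2 \to 0$, we conclude that
\[\frac1n\sum_i\big|\E[e^{\mathrm i\Theta_i}]-e^{-\sigma^2/2}\big| \to 0.\]

Let $Y' \sim \cN(0,\Gamma)$ be independent of $G$. Along any subsequence, and for any sets of indices of
density bounded below, the average of the laws of $(y[i],g[i])$ over these sets converges weakly to the law
of $(Y',G)$. These averages have bounded second moments. It follows that for Lipschitz $\phi$ and $\eps>0$,
only $o(n)$ indices have $|\E\phi(y[i],g[i])-\E\phi(Y',G)|>\eps$. By \eqref{eq:gauss}, each $y_a[i]$ has a
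bounded fourth central moment. Together with $\|\E\by_a\|_2 \to 0$, this provides the uniform integrability
needed for \eqref{eq:homog}, with $Y'$ in place of $Y$. Also $\langle\phi(\by,\bg)\rangle$ is an
$O(n^{-1/2})$-Lipschitz function of $\bg$, so it concentrates. The same uniform integrability then gives
$(\by,\bg) \toWtwo (Y',G)$ in probability.

\emph{Step 3: the covariance.} Fix $a,b$, and let $c=\int q_aq_b\,d\mu$. Enlarge the family by the vector
$\by_*=(q_aq_b-c)(\M)\bh_b$, placed at the level of $b$. Steps 1 and 2 apply to the enlarged family, and
\[\langle\by_a,\by_b\rangle=c\,\langle\bh_a,\bh_b\rangle+\langle\bh_a,\by_*\rangle.\]
By induction, $Y'$ has the law of $Y$ on the levels below $\ell$. So
$\langle\bh_a,\bh_b\rangle \to \E[H_aH_b]$. By Stein's lemma, the last term tends to
$\sum_{e \prec a}\Gamma_{*e}\E[\partial_eh_a]=0$. Hence $\Gamma$ is given by \eqref{eq:OAMPcov}.
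\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:perm}]
Necessity follows from Theorem \ref{thm:nec}, since $\|\cdot\|_{(4)}$ is invariant under permutations. For
sufficiency, condition on $\M$ and $\bff$. After relabeling the coordinates, the algorithm runs on $\M$ with
side information $\bff^\sigma$, whose rows are those of $\bff$ permuted by a uniform $\sigma$.

\emph{Convergence in probability.} Write $F=\psi(G)$, with $G \sim \cN(0,1)$ and $\psi$ measurable. Draw
$\bg \sim \cN(0,\I_n)$, and realize $\sigma$ as a uniformly chosen minimizer of
$\|\bff^\sigma-\psi(\bg)\|_2$. This $\sigma$ is uniform because $\bg$ is exchangeable. The minimum is the $W_2$
distance between two empirical laws with the same limit, so it tends to $0$ in probability.

Choose each $\tilde u_t(z,G)$ to be a constant plus a smooth function of compact support. By density, we may
arrange that $\tilde u_t(\tilde Z_{1:t-1},G)$ has mean zero and is within $\eps$ in $L^2$ of the centered
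version of $u_t(\tilde Z_{1:t-1},F)$. Since $\E[U_t]=0$, Lemma \ref{lem:stable} applies.

Run this algorithm on $\M$ with side information $\bg$. In the notation of Lemma \ref{lem:unfold},
$\tilde\bz_t=\sum_{s \leq t}\by_{ts}$, where $\by_{ts}=\tilde Q_{ts}(\M)\tilde\bh_s$. Assign level $s$ to
$\by_{ts}$. By Lemma \ref{lem:unfold} and induction on $s$, the limit variables $\sum_sY_{ts}$ of
\eqref{eq:OAMPcov} have covariance $\tilde\bSig$, and each $\tilde h_s$ has mean zero and mean-zero derivatives
in the iterates. So the $\by_{ts}$ form an orthogonal family, and Proposition \ref{prop:OAMP} gives
$(\tilde\bz,\bg) \toWtwo (\tilde Z,G)$ in probability.

Approximating $\psi$ in $L^2$ by Lipschitz functions, we get
$(\tilde\bz,\bg,\bff^\sigma) \toWtwo (\tilde Z,G,F)$ in probability. Hence
$\|u_t(\tilde\bz_{1:t-1},\bff^\sigma)-\tilde\bu_t\|_2 \to e_t$ in probability, and
\begin{align*}
\|\bu_t-\tilde\bu_t\|_2 &\leq L\sum_{s<t}\|\bz_s-\tilde\bz_s\|_2+e_t+o_\PP(1),\\
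\|\bz_t-\tilde\bz_t\|_2 &\leq C\sum_{s \leq t}\|\bu_s-\tilde\bu_s\|_2
+\sum_{s \leq t}|b_{ts}-\tilde b_{ts}|\,\|\tilde\bu_s\|_2.
\end{align*}
By induction and Lemma \ref{lem:stable}, these differences vanish in probability as $n \to \infty$ and then
$\eps \to 0$. This proves the state evolution in probability.

\emph{Almost sure convergence.} There are now $\eps_n \to 0$ and sets $\mathcal A_n$ of permutations, of
probability at least $1/2$, on which the $W_2$ error is at most $\eps_n$. By Maurey's inequality \cite{Mau79},
the Hamming distance from $\sigma$ to $\mathcal A_n$ exceeds $r$ with probability at most $2e^{-cr^2/n}$. So
almost surely for large $n$, the permutation $\sigma$ agrees with some $\sigma' \in \mathcal A_n$ outside a set
$B$ with $|B| \leq n^{2/3}$. Let $\bz'$ be the iterates for $\sigma'$. Then
\[\|u_t(\bz'_{1:t-1},\bff^\sigma)-u_t(\bz'_{1:t-1},\bff^{\sigma'})\|_2
\leq C\big(\|\I_B\one\|_2+\|\I_B\bz'\|_2+\|\I_B\bff^\sigma\|_2+\|\I_B\bff^{\sigma'}\|_2\big).\]
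The right side vanishes, because $W_2$ convergence implies uniform integrability of the squares. The same
induction as above gives $\|\bz_t-\bz'_t\|_2 \to 0$.
\end{proof}

\subsection{Universality under signed permutations}

In this section we prove Theorem \ref{thm:sign}. Write $\bPi=\bXi\bP$, where $\bXi=\diag(\bxi)$ holds
independent uniform signs. Set $\bx_t=\bxi\odot\bz_t$ and $\bw_t=\bxi\odot\bu_t$. For a matrix of the form
$\W=\bXi\M\bXi$, the iteration \eqref{eq:AMP} becomes
\begin{equation}\label{eq:signed}
w_t[i]=\xi[i]\,u_t\big(\xi[i]\,x_{1:t-1}[i],f[i]\big),\qquad
\bx_t=\M\bw_t-\sum_{s \leq t}b_{ts}\bw_s.
\end{equation}
The next lemma shows that the iterates cannot concentrate on a fixed subspace of small dimension. It does not
use delocalization.

\begin{lemma}\label{lem:spread}
Let $\M$ and $\bff$ be deterministic, with $\|\M\|_\op \leq \lambda$ and $\lambda \geq 2$. There are $C,c>0$,
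depending only on the algorithm, $p$, and a bound on $\|\bff\|_p$, with the following property. For every
deterministic orthogonal projection $\mathbf E$ of rank $m \geq 1$, with probability at least $1-Cn^{-4}$,
\[\max_{t \leq T}\|\mathbf E\bw_t\|_2 \leq \lambda^C(m/n)^c.\]
\end{lemma}

\begin{proof}
The constants may change with $t$. Let $\mathcal G_t$ be the event that
$\|\I_B\bx_s\|_2 \leq \lambda^C(|B|/n)^c$ for all $s<t$ and all $B \subseteq [n]$. We show inductively that
$\PP[\mathcal G_t^c] \leq Cn^{-4}$, the case $t=1$ being vacuous.

Let $\bxi \in \mathcal G_t$, and let $\bxi'$ agree with $\bxi$ outside a set $B$. Denote the iterates for
$\bxi'$ by primes. For $s \leq t$, \eqref{eq:signed} gives
\begin{align*}
\|\bw_s-\bw'_s\|_2 &\leq L\sum_{r<s}\|\bx_r-\bx'_r\|_2
+C\Big(\|\I_B\one\|_2+\|\I_B\bff\|_2+\sum_{r<s}\|\I_B\bx_r\|_2\Big),\\
\|\bx_s-\bx'_s\|_2 &\leq (\lambda+C)\sum_{r \leq s}\|\bw_r-\bw'_r\|_2.
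\end{align*}
Only the iterates for $\bxi$ are restricted to $B$ here. So both differences are at most $\lambda^C(|B|/n)^c$.

Let $\by$ be $\bw_t$ or $\bx_t$, and let $\bv$ be deterministic with $\|\bv\|_2=1$. Replacing $\bxi$ by $-\bxi$
leaves $\W$ unchanged, so $\by$ is an odd function of $\bxi$. Hence the set
$\mathcal H=\{\bxi':\langle\bv,\by(\bxi')\rangle \leq 0\}$ has probability at least $1/2$. By McDiarmid's
inequality, the Hamming distance from $\bxi$ to $\mathcal H$ is at least $r$ with probability at most
$2e^{-r^2/n}$. Take $r^2=8n\eta(m)$, so that $r/n \leq C(m/n)^{1/3}$. The preceding paragraph then gives
\[\PP\big[\mathcal G_t \text{ holds and } \langle\bv,\by\rangle>\lambda^C(m/n)^c\big] \leq 2e^{-8\eta(m)}.\]
The unit sphere of an $m$-dimensional subspace has a $1/2$-net with at most $5^m \leq e^{2\eta(m)}$ points. A
union bound over a net in the range of $\mathbf E$ proves the claim for $\bw_t$. A union bound over nets in all
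coordinate subspaces, of which at most $e^{\eta(m)}$ have dimension $m$, gives the bound for
$\mathcal G_{t+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sign}]
Necessity is Theorem \ref{thm:nec}. For sufficiency, condition on $\M$ and $\bff$.

\emph{Bounded norm.} Suppose first that $\|\M\|_\op$ is bounded. Then \eqref{eq:signed} is an algorithm on
$\bP\M\bP^\top$ with side information $(\bff,\bxi)$. Its non-linearities are extended continuously in $\xi$, by
linear interpolation on $[-1,1]$ and constantly outside. By Hoeffding's inequality, almost surely
$(\bff,\bxi) \toWp (F,\xi)$, with $\xi$ an independent uniform sign. If $X$ is a centered Gaussian vector
independent of $(F,\xi)$, then so is $Z=\xi X$, with the same covariance. Inductively, the limit of $\bw_t$ in the
state evolution is therefore $\xi U_t$. So this algorithm is centered, and it has the same $\bPhi_T$ and $\bDel_T$
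as the original one. Theorem \ref{thm:perm} gives $(\bx,\bff,\bxi) \toWtwo (X,F,\xi)$ almost surely, and hence
$(\bz,\bff) \toWtwo (Z,F)$.

\emph{General case.} Choose a dyadic $\lambda_0$ such that $\mu$ is supported in $(-\lambda_0,\lambda_0)$. For
dyadic $\lambda \geq \lambda_0$, let $\M_\lambda$ be obtained from $\M$ by replacing the eigenvalues outside
$[-\lambda,\lambda]$ by zero. Let $\delta_\lambda$ be the fraction of eigenvalues replaced. Condition \eqref{eq:D}
implies $n^{-1}\Tr\M^k \to m_k$ for all $k$. Consequently
\[\delta_\lambda \leq C_k\lambda^{-k},\qquad \delta_{\lambda_0} \to 0,\qquad
n^{-1}\Tr(\M^k-\M_{\lambda_0}^k)^4 \to 0,\]
and $\M_\lambda=\M$ for $\lambda>n$ when $n$ is large. For symmetric $\X$ we have
$\|\X\|_{(4)}^4 \leq n^{-1}\Tr\X^4$. So $\M_{\lambda_0}$ is $\mu$-delocalized, and the state evolution holds for
$\bPi\M_{\lambda_0}\bPi^\top$ by the first case.

Now condition also on $\bP$, and absorb it into $\M$. Let $\bx_t^\lambda,\bw_t^\lambda$ be the iterates
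\eqref{eq:signed} for $\M_\lambda$. Let $\mathbf E_\lambda$ project onto the range of $\M_{2\lambda}-\M_\lambda$,
which has dimension at most $\delta_\lambda n$. Then
\[\|\M_{2\lambda}\bw_t^{2\lambda}-\M_\lambda\bw_t^\lambda\|_2
\leq 2\lambda\|\bw_t^{2\lambda}-\bw_t^\lambda\|_2+2\lambda\|\mathbf E_\lambda\bw_t^\lambda\|_2.\]
Apply Lemma \ref{lem:spread} for each dyadic $\lambda \in [\lambda_0,n]$, and induct on $t$. Almost surely for
large $n$, we get $\|\bx_t^{2\lambda}-\bx_t^\lambda\|_2 \leq \lambda^C\delta_\lambda^c$ for all these $\lambda$.
Hence, choosing $k$ with $kc/2>C$,
\[\|\bz_t-\bz_t^{\lambda_0}\|_2 \leq \sum_{\text{dyadic }\lambda \geq \lambda_0}\lambda^C\delta_\lambda^c
\leq \delta_{\lambda_0}^{c/2}\sum_{\text{dyadic }\lambda}\lambda^C(C_k\lambda^{-k})^{c/2} \to 0.\]
So the state evolution holds for $\W$.
\end{proof}

\section{Discussion}

For matrices of Wigner type and for matrices invariant under signed permutations, a single condition on the entries
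of the powers of $\W$ decides whether the state evolution holds. By Theorem \ref{thm:nec}, no weaker condition can
work for any ensemble. The operator norm matters only through the moments of the spectrum.

Some related questions are not settled here. We have not treated rectangular invariant matrices, nor the limit
diagonal distributions of \cite{WZF24,GJKP26} that do not come from an orthogonally invariant model. Without random
signs, non-centered algorithms depend on the action of $\W$ on the all-ones vector, and we have no criterion for
them. Finally, the number of iterations is fixed throughout. It would be interesting to know how many iterations a
given rate of decay in \eqref{eq:D} permits.

\end{document}
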